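\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\rank}{rank}
\newcommand{\f}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\str}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbf Z}

\begin{document}

\title[Completeness of $\Aut(F)$]{A short proof that the automorphism
group of a free group is complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dyer--Formanek and Tolstykh
that $\Aut(F)$ is complete whenever $F$ is a non-abelian free group.
One argument covers finite and infinite ranks. Apart from textbook
facts, it uses only that a virtually free group acts on a tree with
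finite vertex stabilizers.
\end{abstract}

\maketitle

\section*{\it Introduction}

A group is {\it complete} if its centre and its outer automorphism
group are both trivial. J.~Dyer and E.~Formanek \cite{DFo} showed in
1975 that $\Aut(F)$ is complete when $F$ is free of finite rank
$n\ge2$. Formanek \cite{Fo} later proved that $\Inn(F)$ is the only
normal subgroup of $\Aut(F)$ that is free of rank $n$. For finite
$n\ge3$ there are also proofs based on finite subgroups, due to
D.~G.~Khramtsov \cite{Khr} and to M.~Bridson and K.~Vogtmann
\cite{BV}. V.~Tolstykh \cite{To} removed the restriction on the rank.
Starting from the Dyer--Scott canonical form of an involution
\cite{DSc}, he studied conjugacy classes of involutions and their
products, and obtained a first-order definition of a generating set of
$\Inn(F)$. His second proof \cite{To2}, for infinite rank only,
combines a lemma from \cite{To} with a theorem on subgroups of small
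index in infinite symmetric groups.

Our aim is a short proof of the full completeness theorem
(Theorem \ref{Main}). We do not reprove the definability results of
\cite{To}.

Let $\alpha$ be an automorphism of $\Aut(F)$. Since $\Inn(F)$ is the
normal closure of conjugation by any one primitive element, it is
enough to find a single such conjugation whose image $\f$ under
$\alpha$ is inner. We do this in two steps. First, the involutions
acting trivially on mod $2$ homology are those that invert no element
of order three, and a finite group of such involutions preserves some
primitive element up to inversion (Section \ref{invs}). We can
therefore choose $\f$ so that each of two or three sign changes of a
basis centralizes or inverts it, and this forces $\f$ to preserve a
free factor of corank one. Second, $\f$ lies in the free normal
subgroup $\alpha(\Inn(F))$, which contains no copy of $\Z^2$. A
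calculation with transvections then shows that $\f$ is inner
(Section \ref{normal}). The two steps are joined in
Section \ref{conjs}.

The saving comes from never having to identify the image of an
involution, or of a finite subgroup, up to conjugacy. We need no
canonical forms, no conjugacy criterion, and no generators or
relations for $\Aut(F)$. The one substantial result we quote, Theorem
\ref{Tree}, is the structure theorem for virtually free groups, which
also underlies \cite{DSc} and hence \cite{To}. For infinite rank even
that can be avoided, as we show in the closing remark.

Several ingredients have precedents. Soft involutions were introduced
in \cite{To}, and Tolstykh \cite[Section 1]{To3} detects their
counterparts in the outer automorphism group, in infinite rank, by
elements of order three. Proposition \ref{Soft} is a version of that
test for $\Aut(F)$, with a direct proof. Realizing finite subgroups on
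graphs is the method of \cite{BV}, and the action on the simple loops
of such a graph is exploited by D.~Kielak \cite{Ki}. Commuting groups
of left and right transvections play a central part in the work of
Bridson and R.~Wade on commensurations \cite{BW}.

\section{\it Notation and preliminaries}

Throughout, $F$ is a free group with a fixed basis $X$, where
$|X|\ge2$. We put $G=\Aut(F)$ and $A=F/[F,F]$, and we compose maps
from right to left. An element of $F$ is {\it primitive} if it belongs
to some basis. We use without comment that in a free group the
centralizer of a non-trivial element is cyclic, and that elements with
equal squares are equal.

For $g\in F$ let $\tau_g$ be the conjugation $w\mapsto gwg^{-1}$. The
map $g\mapsto\tau_g$ is an isomorphism from $F$ onto $\Inn(F)$, and
\begin{equation}\label{eqTau}
\s\tau_g\s^{-1}=\tau_{\s(g)}\qquad(\s\in G).
\end{equation}
In particular, the centralizer of $\Inn(F)$ in $G$ is trivial. We
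recall Burnside's criterion with its proof.

\begin{Prop}\label{Burnside}
If every automorphism of $G$ maps $\Inn(F)$ into itself, then $G$ is
complete.
\end{Prop}

\begin{proof}
The centre of $G$ centralizes $\Inn(F)$, so it is trivial. Let
$\alpha\in\Aut(G)$. The hypothesis, applied to $\alpha$ and
$\alpha^{-1}$, gives $\pi\in G$ with $\alpha(\tau_g)=\tau_{\pi(g)}$
for all $g$. After composing $\alpha$ with conjugation by $\pi^{-1}$,
we may assume that $\alpha$ fixes every $\tau_g$. Applying $\alpha$ to
\eqref{eqTau} then gives $\tau_{\alpha(\s)(g)}=\tau_{\s(g)}$ for all
$g$, so $\alpha(\s)=\s$.
\end{proof}

The next theorem is due to Karrass, Pietrowski and Solitar \cite{KPS}
for finitely generated groups, to Cohen \cite{Co} for countable
groups, and to Scott \cite{Sc} in general. See also
\cite[Theorem IV.1.6]{DD}.

\begin{Th}\label{Tree}
A group with a free subgroup of finite index acts on some tree without
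inversions and with finite vertex stabilizers.
\end{Th}

Our graphs may be infinite and may have loops and multiple edges. A
{\it circle} is a subgraph homeomorphic to $S^1$. We use Theorem
\ref{Tree} only through the following standard consequence
(cf.~\cite{Cu}).

\begin{Cor}\label{Graph}
Every finite subgroup $H$ of $G$ acts on a connected graph $\Gamma$,
fixing a vertex $o$, in such a way that $\pi_1(\Gamma,o)$ is
$H$-equivariantly isomorphic to $F$ and every edge of $\Gamma$ lies on
a circle.
\end{Cor}

\begin{proof}
Let $F\rtimes H$ act on a tree $T$ as in Theorem \ref{Tree}. The
torsion-free group $F$ acts freely, and the finite group $H$ fixes a
vertex $t$. Let $\Gamma=F\backslash T$, and let $o$ be the image of
$t$. Sending $g\in F$ to the image of the path $[t,gt]$ identifies $F$
with $\pi_1(\Gamma,o)$. This is equivariant, since
$h[t,gt]=[t,h(g)t]$ for $h\in H$. Finally, the edges lying on no
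circle form an $H$-invariant forest. Collapse each of its components
to a point.
\end{proof}

We say that such a graph {\it realizes} $H$.

\section{\it Involutions}\label{invs}

Extending the terminology of \cite{To}, call an automorphism of $F$
{\it soft} if it acts trivially on $A/2A$. Suppose that $\Gamma$
realizes $H$. Then $A/2A=H_1(\Gamma;\Z/2\Z)$ is generated by the
classes of circles. The class of a circle is the sum of its edges, so
different circles have different classes. Hence, for $h\in H$,
\begin{equation}\label{eqSoft}
h\text{ is soft}\iff h\text{ maps every circle of $\Gamma$ onto itself.}
\end{equation}

\begin{Lem}\label{Circle}
Let $H$ be a finite group of soft automorphisms of $F$.

{\rm(i)} There is a primitive element $p$ such that $h(p)=p^{\pm1}$
for all $h\in H$.

{\rm(ii)} Every non-trivial $h\in H$ sends some non-zero element of
$A$ to its negative. In particular, $h$ has even order.
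\end{Lem}

\begin{proof}
Let $\Gamma$ realize $H$.

(i) Choose a circle through $o$, and let $p$ be the loop going once
round it. The circle with one edge removed extends to a maximal tree,
so $p$ is primitive. Each $h\in H$ preserves the circle and fixes $o$,
so $h(p)=p^{\pm1}$.

(ii) If $h$ reverses the orientation of a circle, it negates the class
of that circle in $H_1(\Gamma;\Z)=A$. Otherwise $h$ fixes pointwise
every circle through a fixed vertex, and hence every edge at a fixed
vertex. Since $h$ fixes $o$ and $\Gamma$ is connected, this gives
$h=1$.
\end{proof}

\begin{Prop}\label{Soft}
An involution $\s\in G$ is soft if and only if there is no
$\beta\in G$ of order three with $\s\beta\s=\beta^{-1}$. Consequently,
automorphisms of $G$ take soft involutions to soft involutions.
\end{Prop}

\begin{proof}
Suppose that $\s$ is soft and that such a $\beta$ exists. Then
$\beta=\beta^{-2}=\s\beta\s\beta^{-1}$ is soft as well, contrary to
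Lemma \ref{Circle}(ii).

Now suppose that $\s$ is not soft, and let $\Gamma$ realize $\str\s$.
By \eqref{eqSoft}, some circle $C$ has an edge $e$ such that $\s e$
does not lie on $C$. Then $\s C$ contains $\s e$ but not $e$. Deleting
the interiors of $e$ and $\s e$ therefore leaves a connected
$\s$-invariant graph $\Gamma_0$. Let $z$ be a loop at $o$ that crosses
$e$ once and otherwise stays in $\Gamma_0$. The loop $z'=\s(z)$ does
the same for $\s e$, so
$$
F=B*\str z*\str{z'},\qquad\text{where } B=\pi_1(\Gamma_0,o)=\s(B).
$$
Let $\beta$ fix $B$ pointwise and send $z$ to $z'z^{-1}$ and $z'$ to
$z^{-1}$. Both $\beta^2$ and $\s\beta\s$ fix $B$ pointwise and send
$z$ to $(z')^{-1}$ and $z'$ to $z(z')^{-1}$. Applying $\beta$ once
more gives $\beta^3=1$. Thus $\beta$ has order three and
$\s\beta\s=\beta^{-1}$.
\end{proof}

\section{\it Free normal subgroups}\label{normal}

For $Y\subseteq X$, let $\eps_Y$ be the automorphism that inverts the
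letters in $Y$ and fixes the other letters of $X$. These {\it sign
changes} are soft and form an elementary abelian $2$-group. They act
on reduced words letter by letter, so the fixed subgroup of $\eps_Y$
is $\str{X\setminus Y}$. Hence, for $\f\in G$,
\begin{equation}\label{eqFix}
\f\eps_Y=\eps_Y\f\quad\Longrightarrow\quad
\f(\str{X\setminus Y})=\str{X\setminus Y}.
\end{equation}
We write $\eps_x$ for $\eps_{\{x\}}$. For the rest of this section we
fix $x\in X$ and put $D=\str{X\setminus\{x\}}$. The following lemma is
well known.

\begin{Lem}\label{Shape}
If $\f\in G$ and $\f(D)=D$, then $\f(x)=ux^{\pm1}v$ for some
$u,v\in D$.
\end{Lem}

\begin{proof}
Since $\f(x)\notin D$, we can write $\f(x)=uwv$, where $u,v\in D$ and
the reduced word $w$ begins and ends with letters from $\{x,x^{-1}\}$.
The reduced form of each $w^k$, $k\ne0$, also begins and ends with
such letters. As $D$ and $w$ generate $F$, we have
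$$
x=d_0w^{k_1}d_1\cdots w^{k_m}d_m
$$
with $m\ge1$, all $k_i\ne0$, all $d_i\in D$, and $d_i\ne1$ for
$0<i<m$. There is no cancellation between neighbouring factors. So
$x=w^{k_1}$, and $w=x^{\pm1}$.
\end{proof}

\begin{Prop}\label{Inner}
Let $N$ be a normal subgroup of $G$ that is a free group, and let
$\f\in N$. Suppose that either

{\rm(a)} $\f$ commutes with $\eps_x$, or

{\rm(b)} $\f(D)=D$ and $\rank F\ge3$.

\noindent Then $\f=\tau_u$ for some $u\in D$.
\end{Prop}

\begin{proof}
For $d\in D$, let $\lambda_d$ and $\rho_d$ be the transvections that
fix $D$ pointwise and send $x$ to $dx$ and to $xd$, respectively. If
$d\ne1$, they generate a copy of $\Z^2$, so $N$ cannot contain both.
Since $\eps_x\rho_d\eps_x=\lambda_d^{-1}$ and $N$ is normal, it
contains neither. As $\rho_c\rho_d^{-1}=\rho_{cd^{-1}}$ and
$\lambda_d^{-1}\lambda_c=\lambda_{cd^{-1}}$, it follows that
\begin{equation}\label{eqMod}
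\rho_cN=\rho_dN\ \Longrightarrow\ c=d,\qquad\quad
\lambda_cN=\lambda_dN\ \Longrightarrow\ c=d.
\end{equation}

By \eqref{eqFix} we have $\f(D)=D$ under either hypothesis, so Lemma
\ref{Shape} applies. Suppose first that $\f(x)=uxv$. The automorphisms
$\f\rho_d\f^{-1}$ and $\f\lambda_d\f^{-1}$ fix $D$ pointwise, and they
send $uxv$ to $uxv\f(d)$ and to $\f(d)uxv$, respectively. Hence
$$
\f\rho_d\f^{-1}=\rho_{v\f(d)v^{-1}},\qquad
\f\lambda_d\f^{-1}=\lambda_{u^{-1}\f(d)u}.
$$
Conjugation by $\f$ is trivial modulo $N$, so \eqref{eqMod} gives
$$
\f(d)=v^{-1}dv=udu^{-1}\qquad(d\in D).
$$
Thus $vu$ is central in $D$. In case (b) the free group $D$ is
non-abelian, so $vu=1$. In case (a) the equation
$\eps_x\f(x)=\f\eps_x(x)$ reads $ux^{-1}v=v^{-1}x^{-1}u^{-1}$, and
again $vu=1$. In both cases $\f$ agrees with $\tau_u$ on $D$ and on
$x$.

It remains to exclude $\f(x)=ux^{-1}v$. In that event
$\f^2(x)\in DxD$, and $\f^2$ satisfies the same hypothesis as $\f$. By
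the case just treated, $\f^2$ is conjugation by an element of $D$, and
so it commutes with every $\rho_d$. The elements $\f$ and
$\rho_d\f\rho_d^{-1}$ of the free group $N$ then have equal squares,
so they are equal. But for $d\ne1$ we have
$$
\rho_d\f(x)=ud^{-1}x^{-1}v\ne ux^{-1}v\f(d)=\f\rho_d(x),
$$
a contradiction.
\end{proof}

\section{\it Conjugations}\label{conjs}

\begin{Th}\label{Main}
The automorphism group of a non-abelian free group $F$, of any finite
or infinite rank, is complete.
\end{Th}

\begin{proof}
Let $\alpha\in\Aut(G)$ and $N=\alpha(\Inn(F))$. Then $N$ is normal in
$G$ and is a free group. By Proposition \ref{Burnside} it suffices to
show that $N\subseteq\Inn(F)$.

Choose distinct letters $x,y\in X$ and, if $\rank F\ge3$, a third
letter $z$. Let $E$ be the group, of order four or eight, generated by
the sign changes of the chosen letters. By Proposition \ref{Soft}, the
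group $H=\alpha^{-1}(E)$ consists of soft automorphisms. Take a
primitive element $p$ as in Lemma \ref{Circle}(i), and put
$\f=\alpha(\tau_p)$. By \eqref{eqTau},
$$
\eps\f\eps^{-1}=\f^{\pm1}\qquad(\eps\in E).
$$
The $G$-orbit of $p$ contains a basis of $F$, so $\Inn(F)$ is the
normal closure of $\tau_p$ in $G$. Hence $N$ is the normal closure of
$\f$, and we need only prove that $\f\in\Inn(F)$.

If $\f$ commutes with the sign change of one of the chosen letters,
this is Proposition \ref{Inner}(a). Assume, then, that each of these
sign changes inverts $\f$. The product of any two of them commutes
with $\f$.

\smallskip
{\it I. $F$ has rank at least three.} Apply \eqref{eqFix} to
$\eps_x\eps_y$ and $\eps_x\eps_z$. It shows that $\f$ maps each of
$\str{X\setminus\{x,y\}}$ and $\str{X\setminus\{x,z\}}$ onto itself.
These two subgroups generate $\str{X\setminus\{x\}}$, so $\f$ is inner
by Proposition \ref{Inner}(b).

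\smallskip
{\it II. $F$ has rank two.} The non-trivial element
$h=\alpha^{-1}(\eps_x\eps_y)$ of $H$ commutes with $\tau_p$, so it
fixes $p$ and has eigenvalue $1$ on $A\cong\Z^2$. By Lemma
\ref{Circle}(ii) it also has eigenvalue $-1$, so its determinant is
$-1$. But $\eps_x$ and $\eps_y$ are conjugate in $G$. Thus $h$ is a
product of two conjugate involutions and has determinant $1$. This
contradiction shows that in rank two $\f$ must commute with $\eps_x$
or $\eps_y$, the case already treated.
\end{proof}

{\sc Remark.} When $X$ is infinite, Theorem \ref{Tree} and
Section \ref{invs} can be replaced by a count of conjugates, an idea
used in \cite{To2}. Let $N$ be as above. It does not centralize
$\Inn(F)$, so these two normal subgroups have a common element
$\tau_g\ne1$. Choose a letter $s$ not occurring in $g$, and let $S$ be
the finite set of letters occurring in $g'=sgs^{-1}$. Then $\tau_g$
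and $\tau_{g'}$ are non-commuting elements of $N$.

Any $\f\in N$ has at most $|N|=|X|$ conjugates in $G$, whereas the
$\eps_Y$ with $Y\subseteq X\setminus S$ form a group of cardinality
$2^{|X|}$. So $\f$ commutes with some such $\eps_Y\ne1$. Take
$x\in Y$. By \eqref{eqFix}, the commutator
$\f\eps_x\f^{-1}\eps_x\in N$ fixes $\str{X\setminus Y}$ pointwise. It
therefore commutes with both $\tau_g$ and $\tau_{g'}$, and since $N$
is free it is trivial. By Proposition \ref{Inner}(a), $\f$ is inner.

\end{document}
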